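\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\title{The Alphabet-Size Exponent of Random Reed--Solomon Codes Correcting Permutations, Insertions, and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Reed--Solomon codes of length $n$ and rate $R$ whose codewords are arbitrarily permuted and then subjected to insertions and deletions. Zhang, Sun, Zhang and Ge (2026) showed that a random Reed--Solomon code comes within $\epsilon n$ of the half-Singleton bound over fields of size roughly $n^{6R/\epsilon}$ and characteristic $\Omega(n)$. Their lower bound on the alphabet size is below $n^2$.

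We prove that alphabet size $O_{R,\epsilon}(n^{2+2R/\epsilon})$ suffices in every characteristic. The coefficient $2$ of $R/\epsilon$ is optimal: a random Reed--Solomon code fails with high probability over every field of size at most $n^{(2-o(1))R/\epsilon}$, where $o(1)$ tends to zero with $\epsilon$. We also prove that every linear code with these parameters needs alphabet size $n^{(1-o(1))R/\epsilon}$, so the smallest possible alphabet size is $n^{\Theta(R/\epsilon)}$. Finally, a linear code of dimension $2\le k\le n/3$ that meets the bound exactly needs alphabet size $(n/k)^{\Omega(k)}$.
\end{abstract}

\begin{IEEEkeywords}
Reed--Solomon code, insertion-deletion code, permutation channel, half-Singleton bound, alphabet size.
\end{IEEEkeywords}

\section{Introduction}

A linear code of length $n$ and dimension $k$ corrects at most $n-2k+1$ insertion-deletion (insdel) errors. This is the half-Singleton bound~\cite{AFC,CGHL}. Con, Shpilka and Tamo~\cite{CST} showed that Reed--Solomon (RS) codes meet it over large fields. Con, Guo, Li and Zhang~\cite{CGLZ} showed that random RS codes come within $\epsilon n$ of it over fields of linear size, and Verma, Hollanti and Tajeddine~\cite{VHT} improved the dependence on $\epsilon$.

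Con~\cite{Con} introduced a stronger adversary, who may permute the coordinates before making insdel errors. An RS code that withstands this adversary gives a Shamir scheme in which the secret is reconstructed without knowing who holds which share. Con proved that RS codes still meet the half-Singleton bound, over prime fields of size $n^{O(k)}$. For $k=2$ the optimal field size is $\Theta(n^3)$; see~\cite{Con,QZLL}.

For $k=Rn$ and an additive gap $\epsilon n$, the best previous result is due to Zhang, Sun, Zhang and Ge~\cite{ZSZG}. They proved that a random RS code over $\F_q$ succeeds if $\operatorname{char}(\F_q)>2k-1+\epsilon n$ and $q\ge n+C_1n^{C_2}$, where $C_1=C_1(R,\epsilon)$ and
\[
C_2=\frac{3R+3\epsilon+\sqrt{9R^2+10R\epsilon+3\epsilon^2}}{\epsilon}>4+\frac{6R}{\epsilon}.
\]
They also proved the lower bound $q=\Omega(n^{(2R+\epsilon)/(R+\epsilon)})$, and asked for improvements on both sides. The last exponent is less than $2$, so it was not known whether the exponent must grow at all as $\epsilon\to0$.

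In this paper we determine the leading term of the exponent for random RS codes. For the best linear codes we determine it up to a factor of two. Table~\ref{tab} compares the bounds.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Setting & Type of bound & Alphabet size & Reference\\ \hline
$\epsilon$-gap & sufficient, random RS, large characteristic & $O(n^{C_2})$, $C_2>4+6R/\epsilon$ & \cite{ZSZG}\\ \hline
$\epsilon$-gap & sufficient, random RS, any characteristic & $O(n^{2+2R/\epsilon})$ & Theorem~\ref{thm:upper}\\ \hline
$\epsilon$-gap & necessary, random RS & $n^{(2-o(1))R/\epsilon}$ & Theorem~\ref{thm:random}\\ \hline
$\epsilon$-gap & necessary, all codes & $\Omega(n^{(2R+\epsilon)/(R+\epsilon)})$ & \cite{ZSZG}\\ \hline
$\epsilon$-gap & necessary, linear codes & $n^{(1-o(1))R/\epsilon}$ & Theorem~\ref{thm:linear}\\ \hline
exact & necessary, linear codes, $n\ge3k$ & $(n/k)^{k/6}$ & Theorem~\ref{thm:exact}\\ \hline
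\end{tabular}
\medskip
\caption{Alphabet sizes in the permutation-insdel model. The $o(1)$ terms tend to zero with $\epsilon$.}
\label{tab}
\end{table}

\subsection{Our results}

Fix constants $R,\epsilon>0$ with $2R+\epsilon<1$. We assume that $k=Rn\ge2$ and $\epsilon n$ are integers.

\begin{theorem}[Details in Theorem~\ref{thm:formal}]\label{thm:upper}
There is a constant $C_{R,\epsilon}$ such that for every prime power
\[
q\ge C_{R,\epsilon}\,n^{2+2R/\epsilon},
\]
a random $[n,k]$ RS code over $\F_q$ is robust against the $((1-\epsilon)n-2k+1)$-permutation-insdel adversary with probability at least $1-2^{-n}$.
\end{theorem}

By the reduction in~\cite{Con}, this gives fully anonymous $(k-1,2k-1+\epsilon n,n)$ ramp schemes with shares of $(2+2R/\epsilon)\log_2n+O_{R,\epsilon}(1)$ bits, also over binary fields.

The next theorem shows that the term $2R/\epsilon$ cannot be replaced by a smaller multiple of $R/\epsilon$. Put
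\[
\delta=\sqrt{\frac{\epsilon}{R(1-2R)}},
\]
so that $\delta\to0$ when $R$ is fixed and $\epsilon\to0$.

\begin{theorem}\label{thm:random}
For every prime power $q$ with $n\le q\le n^{(2-144\delta)R/\epsilon}$, a random $[n,k]$ RS code over $\F_q$ is robust against the $((1-\epsilon)n-2k+1)$-permutation-insdel adversary with probability at most $e^{-\Omega(n)}$.
\end{theorem}

A careful choice of the code can save at most about half of the exponent.

\begin{theorem}\label{thm:linear}
For all sufficiently large $n$, every linear $[n,k]_q$ code that is robust against the $((1-\epsilon)n-2k+1)$-permutation-insdel adversary satisfies
\[
q\ge n^{(1-8\delta)R/\epsilon}.
\]
\end{theorem}

Our last result concerns codes with no gap, and allows $k/n$ to vary.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $n\ge3k$. Every linear $[n,k]_q$ code that is robust against the $(n-2k+1)$-permutation-insdel adversary satisfies $q\ge(n/k)^{k/6}$.
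\end{theorem}

Thus exponential alphabets are unavoidable at constant rates up to $1/3$. Moreover, the field size $n^{O(k)}$ of~\cite{Con} has the right order in the exponent whenever $k\le n^{1-\Omega(1)}$.

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and standard tools. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} by a dimension count. Section~\ref{sec:linear} proves Theorems~\ref{thm:exact} and~\ref{thm:linear} using zero-sum sets of coordinates. Section~\ref{sec:random} proves Theorem~\ref{thm:random} by an entropy argument. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the error model}

We write $[n]=\{1,\dots,n\}$. Logarithms and entropies are natural unless a base is shown. In the proofs, asymptotic notation refers to $n\to\infty$ with $R$ and $\epsilon$ fixed.

For $\ba\in\F_q^n$ with distinct entries, $\RS_{n,k}(\ba)$ consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\F_q[x]$ and $\deg f<k$. In a \emph{random} RS code, $\ba$ is uniform among all such tuples.

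The \emph{$t$-permutation-insdel adversary} permutes the coordinates of a codeword and then makes at most $t$ insertions and deletions. A code is \emph{robust} against it if distinct codewords never lead to the same output.

\begin{defn}
The \emph{overlap} of two words is the size of the intersection of their multisets of symbols. A code is \emph{$\ell$-separating} if any two distinct codewords have overlap less than $\ell$.
\end{defn}

A code of length $n$ is robust against the $(n-\ell)$-permutation-insdel adversary if and only if it is $\ell$-separating~\cite{Con}. Our theorems therefore concern $\ell=2k-1+\epsilon n$ and $\ell=2k-1$.

\subsection{Algebraic tools}

Let $\K$ be the algebraic closure of $\F_q$. We use the usual facts about dimensions of constructible sets and of fibers, and the following standard bounds.

\begin{lemma}\label{lem:bezout}
\begin{enumerate}
\item A polynomial system on $\K^a\times\K^\rho$ whose equations have degree at most $1$ in the first group of variables and at most $d\ge1$ in the second has at most $\binom{a+\rho}{\rho}d^\rho$ isolated solutions.
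\item An irreducible affine variety $Y$ over $\K$ has at most $\deg(Y)\,q^{\dim Y}$ points with coordinates in $\F_q$.
\end{enumerate}
\end{lemma}

Part 1 is B\'ezout's theorem in $\mathbb P^a\times\mathbb P^\rho$~\cite{Fulton}, applied to $a+\rho$ generic linear combinations of the equations. Part 2 follows by induction on $\dim Y$: choose a coordinate that is nonconstant on $Y$ and cut $Y$ by the $q$ hyperplanes on which this coordinate takes a value in $\F_q$.

\subsection{Probabilistic tools}

\begin{lemma}[Pippenger; see {\cite[Section 4.7]{AS}}]\label{lem:pip}
Fix $m$. If an $m$-uniform hypergraph on $M$ vertices has all degrees $(1+o(1))D$, where $D\to\infty$, and every two vertices lie in $o(D)$ edges, then it has $(1-o(1))M/m$ disjoint edges.
\end{lemma}

\begin{lemma}[Marton's and McDiarmid's inequalities; see~\cite{BLM}]\label{lem:conc}
Let $\nu:\F_q^n\to\mathbb R$ change by at most $1$ when one coordinate changes, and let $\mathbf a$ be uniform in $\F_q^n$. Every random vector $\mathbf a'\in\F_q^n$ satisfies
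\[
|\E\nu(\mathbf a')-\E\nu(\mathbf a)|\le\sqrt{\tfrac n2\bigl(n\log q-H(\mathbf a')\bigr)}.
\]
Also, $\Pr[\nu(\mathbf a)\le\E\nu(\mathbf a)-u]\le e^{-2u^2/n}$ for $u\ge0$.
\end{lemma}

The last tool is the soft local time coupling of Popov and Teixeira~\cite[Section 4]{PT}.

\begin{lemma}\label{lem:slt}
Let $U$ be a random variable with finitely many values, and let $v_1,\dots,v_M$ be random elements of $\F_q$. Put $\rho_i(a)=q\Pr[v_i=a\mid U,v_1,\dots,v_{i-1}]$. These variables can be coupled with
\begin{itemize}
\item independent exponential variables $\xi_1,\dots,\xi_M$ of mean $1$, independent of $(U,v_1,\dots,v_M)$, and
\item a Poisson process $\Pi$ on $\F_q\times[0,\infty)$ with rate $1/q$ on each half-line, independent of $U$,
\end{itemize}
so that $(v_i,T_i(v_i))$, $i\in[M]$, are distinct points of $\Pi$, where $T_i=\sum_{j\le i}\xi_j\rho_j$.
\end{lemma}

In this coupling, $\xi_i$ is the least $\xi$ for which the graph of $T_{i-1}+\xi\rho_i$ meets a new point of $\Pi$, and $v_i$ is the first coordinate of that point.

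\section{Achieving the Exponent $2+2R/\epsilon$}\label{sec:upper}

In this section $k\ge2$ and $2k-1\le\ell\le n$ are arbitrary. We put
\[
d=k-1,\qquad s=\ell-2d\ge1 .
\]

A \emph{pattern} is a set $P\subseteq[n]^2$ of $\ell$ arcs with distinct tails and distinct heads. Let $V$ be the set of their endpoints. As a directed graph, $P$ is a disjoint union of loops, paths, and cycles, where a cycle has length at least two. The loops and cycles are the minimal equal sub-pairs of~\cite{Con}. Let $Z_P\subseteq\K^V$ be the set of $\mathbf x$ for which there are distinct $f,g\in\K[x]$ of degree at most $d$ with
\begin{equation}\label{eq:system}
f(x_i)=g(x_j)\qquad\text{for all }(i,j)\in P .
\end{equation}
If $\RS_{n,k}(\ba)$ is not $\ell$-separating, then $\ba_V\in Z_P$ for some pattern $P$.

The faulty index method of~\cite{CGLZ}, which is used in~\cite{ZSZG}, discards two equations for each unlucky evaluation point. Such a loss really occurs: if $P$ consists of $2$-cycles and $g=1-f$, the equations coincide in pairs. We show that the loss is at most proportional to the number of cycles, and that patterns with many cycles are rare enough to pay for it. Related arguments with cycles and roots of unity appear in unlabeled sensing for generic subspaces~\cite{UHV,Dok,Tsa}.

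\subsection{Periodic pairs of polynomials}

Subtracting a constant from both $f$ and $g$ does not affect~\eqref{eq:system}. We therefore work in the space
\[
\mathcal W_d=\{(f,g)\in\K[x]^2:\ \deg f,\deg g\le d,\ g(0)=0\},\qquad\dim\mathcal W_d=2d+1 .
\]
For a fixed nonzero $w=(f,g)\in\mathcal W_d$, the equations of one path or one cycle have a solution set of dimension at most one. Indeed, if $g$ is nonconstant, each $x_i$ leaves finitely many choices for its successor. If $f$ is nonconstant, the same holds for the predecessor. If both are constant, there is no solution.

For $m\ge2$, an \emph{$m$-cycle of $w$} is a tuple $(x_i)_{i\in\mathbb Z/m}\in\K^m$ with $f(x_i)=g(x_{i+1})$ for all $i$. Its entries need not be distinct. We call $w\ne0$ \emph{$m$-periodic} if it has infinitely many $m$-cycles. By Chevalley's theorem, the $m$-periodic elements form a constructible subset $\Sigma_m$ of $\mathcal W_d$.

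\begin{lemma}\label{lem:periodic}
For every $m\ge2$, we have $\dim\Sigma_m\le2d+1-2d/m$.
\end{lemma}

\begin{proof}
Let $f_d,g_d$ denote the coefficients of $x^d$. If $w$ is $m$-periodic, the projective closure of its set of $m$-cycles meets the hyperplane at infinity. Hence the equations $f_dx_i^d=g_dx_{i+1}^d$ have a nonzero solution. As a linear system in the $x_i^d$, they have determinant $f_d^m-g_d^m$. Therefore, for any $d\ge1$,
\begin{equation}\label{eq:leading}
f_d^m=g_d^m\qquad\text{for every $m$-periodic }(f,g)\in\mathcal W_d .
\end{equation}

Now let $d,j\ge0$ vary. Let $\mathcal I(d,j)$ be the set of tuples consisting of a nonzero $w\in\mathcal W_d$ and a list of $j$ of its $m$-cycles. We claim that
\begin{equation}\label{eq:claim}
\dim\mathcal I(d,j)\le2d+1\qquad\text{whenever }m(j-1)<2d .
\end{equation}
The fiber of $\mathcal I(d,j)$ over a point of $\Sigma_m$ has dimension $j$. So the lemma follows from~\eqref{eq:claim} with $j=\lceil2d/m\rceil$.

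We prove~\eqref{eq:claim} by induction on $j$. The case $j=0$ is clear. Let $j\ge1$, so that $d\ge1$. Since $m\ge2$, the induction hypothesis applies to both $(d,j-1)$ and $(d-1,j-1)$. Forgetting the last cycle maps $\mathcal I(d,j)$ to $\mathcal I(d,j-1)$. The fibers have dimension one where $w$ is $m$-periodic and are finite elsewhere. It thus suffices to show that the periodic part of $\mathcal I(d,j-1)$ has dimension at most $2d$.

For $\mathbf x\in(\K^m)^{j-1}$, let $W(\mathbf x)\subseteq\mathcal W_d$ be the linear space of pairs that have all $j-1$ tuples of $\mathbf x$ as $m$-cycles. Partition $(\K^m)^{j-1}$ into constructible sets $Y$ on which
\[
a=\dim W(\mathbf x)\quad\text{and}\quad a'=\dim\bigl(W(\mathbf x)\cap\mathcal W_{d-1}\bigr)
\]
are constant. We have $a\ge2d+1-m(j-1)\ge2$ and $0\le a-a'\le2$.

If $a-a'=2$, then $w\mapsto(f_d,g_d)$ maps $W(\mathbf x)$ onto $\K^2$. By~\eqref{eq:leading}, the periodic elements lie in a proper closed subset of $W(\mathbf x)$. The periodic part over $Y$ then has dimension at most
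\[
\dim Y+a-1\le\dim\mathcal I(d,j-1)-1\le2d .
\]
If $a-a'\le1$, then $a'\ge1$, so $\dim Y+a'\le\dim\mathcal I(d-1,j-1)\le2d-1$. In this case the whole part of $\mathcal I(d,j-1)$ over $Y$ has dimension $\dim Y+a\le2d$.
\end{proof}

\subsection{The failure probability of one pattern}

\begin{prop}\label{prop:codim}
If $P$ has $c$ cycles, then $Z_P$ has codimension at least $r:=s(\ell-c)/\ell$ in $\K^V$.
\end{prop}

\begin{proof}
Let $p$ be the number of paths, so that $|V|=\ell+p$. Consider the solutions $(w,\mathbf x)$ of~\eqref{eq:system} with $w\in\mathcal W_d$ and $f\ne g$. For such a $w$, each loop has finitely many solutions. The part where $w$ is not $m$-periodic for any cycle length $m$ of $P$ therefore has dimension at most $2d+1+p$.

Now consider the part where $m$ is the least cycle length of $P$ for which $w$ is $m$-periodic. Let $c'$ be the number of cycles of length at least $m$, so that $c'\le\min\{c,\ell/m\}$. By Lemma~\ref{lem:periodic}, this part has dimension at most
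\[
2d+1-\frac{2d}m+p+c'\le2d+1+p+c'\Bigl(1-\frac{2d}\ell\Bigr)\le2d+1+p+\frac{cs}\ell .
\]
The nonempty fibers of the projection to $\K^V$ have dimension at least one, because $w$ can be scaled. Hence $\dim Z_P\le2d+p+cs/\ell=|V|-r$.
\end{proof}

\begin{prop}\label{prop:count}
With $r$ as above and $q\ge4d$, we have $|Z_P\cap\F_q^V|\le4^\ell(2d/q)^r\,q^{|V|}$.
\end{prop}

\begin{proof}
Use the coefficients of $h=f-g$ and the nonconstant coefficients of $g$ as coordinates on $\mathcal W_d$. Let $T$ be a set of coordinates that includes a coefficient of $h$. Let $\Lambda_T$ be the affine space of elements supported in $T$ whose first $h$-coordinate in $T$ equals $1$. Let $Z_T\subseteq Z_P$ be the set of $\mathbf x$ for which~\eqref{eq:system} has exactly one solution $w\in\Lambda_T$.

The sets $Z_T$ cover $Z_P$. To see this, take a solution with $h\ne0$ whose support $T$ is minimal, and scale it into $\Lambda_T$. If $\Lambda_T$ contained a second solution, the line through the two would contain a solution in $\Lambda_T$ of smaller support.

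Fix $T$ and $\rho$. Let $D_\rho$ be the total degree of the components of $\overline{Z_T}$ of codimension $\rho$. A generic affine subspace $A$ of dimension $\rho$ meets these components in $D_\rho$ distinct points. Each such point $\mathbf x$ lies in $Z_T$ and on only one component of $\overline{Z_T}$, so it is isolated in $Z_T\cap A$. Let $w\in\Lambda_T$ be its solution. The linear system for $w$ has full column rank at $\mathbf x$, and hence in a neighborhood of $\mathbf x$. Every solution $(w',\mathbf x')$ over that neighborhood therefore has $\mathbf x'\in Z_T$. It follows that $(w,\mathbf x)$ is an isolated solution of~\eqref{eq:system} in $\Lambda_T\times A$. Since $\dim\Lambda_T\le2d$, Lemma~\ref{lem:bezout} gives $D_\rho\le2^{2d+\rho}d^\rho$.

By Proposition~\ref{prop:codim}, $D_\rho=0$ for $\rho<r$. There are at most $2^{2d+1}$ sets $T$. The second part of Lemma~\ref{lem:bezout} now gives
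\[
\frac{|Z_P\cap\F_q^V|}{q^{|V|}}\le2^{4d+1}\sum_{\rho\ge r}\Bigl(\frac{2d}q\Bigr)^\rho\le2^{4d+2}\Bigl(\frac{2d}q\Bigr)^r\le4^\ell\Bigl(\frac{2d}q\Bigr)^r .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{theorem}\label{thm:formal}
Let $k\ge2$, $2k-1\le\ell\le n$ and $s=\ell-2k+2$, and put
\[
Q=k\left(\frac{6000\,n^2}{\ell}\right)^{\ell/s}.
\]
For every prime power $q\ge Q$, a random $[n,k]$ RS code over $\F_q$ is robust against the $(n-\ell)$-permutation-insdel adversary with probability at least $1-(Q/q)^{s/2}$.
\end{theorem}

\begin{proof}
We have $|V|\le2\ell$ and $q\ge4n$. So a uniform element of $\F_q^V$ has distinct entries with probability at least $(1-n/q)^{2\ell}\ge2^{-\ell}$. For a pattern with $c$ cycles, Proposition~\ref{prop:count} therefore gives
\[
\Pr[\ba_V\in Z_P]\le8^\ell(2d/q)^r,\qquad r=s(\ell-c)/\ell .
\]

Note that $c\le\ell/2$. A pattern with $c$ cycles can be encoded by deleting one arc from each cycle and marking the first arc of each resulting path. The number of such patterns is thus at most
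\[
\binom{n^2}{\ell-c}2^{\ell-c}\le\Bigl(\frac{4en^2}\ell\Bigr)^{\ell-c}.
\]
Since $16^\ell\le256^{\ell-c}$ and $2^r\le2^{\ell-c}$, their total failure probability is at most
\[
2^{-\ell}\Bigl(\frac{2048e\,n^2}{\ell}\Bigr)^{\ell-c}\Bigl(\frac kq\Bigr)^r\le2^{-\ell}\Bigl(\frac Qq\Bigr)^r\le2^{-\ell}\Bigl(\frac Qq\Bigr)^{s/2}.
\]
Here we used $\ell-c=r\ell/s$ and $r\ge s/2$. Summing over $c$ completes the proof.
\end{proof}

For $\ell=2k-1+\epsilon n$ we have $s=\epsilon n+1$, $\ell/s\le1+2R/\epsilon$ and $n^2/\ell\le n/R$. Theorem~\ref{thm:upper} follows with
\[
C_{R,\epsilon}=4^{1/\epsilon}(6000/R)^{1+2R/\epsilon}.
\]

\section{Alphabet Lower Bounds for Linear Codes}\label{sec:linear}

In this section $\cC$ is a linear $[n,k]_q$ code that is $(2k-1+\Delta)$-separating, where $\Delta\ge0$ is an integer.

\subsection{Zero-sum sets}

Let $\mathbf h\in\cC$ be nonzero and let $S=\{i_1<\dots<i_m\}\subseteq[n]$. We say that $\mathbf c$ \emph{follows $\mathbf h$ on $S$} if
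\[
c_{i_{u+1}}=c_{i_u}+h_{i_u}\qquad(1\le u<m).
\]
This prescribes $\mathbf c$ on $S$ up to an additive constant. The restrictions of $\mathbf c$ and $\mathbf c+\mathbf h$ to $S$ then have overlap at least $m-1$. Their overlap is $m$ if $S$ is \emph{zero-sum}, that is, if $\sum_{i\in S}h_i=0$. In particular, every zero of $\mathbf h$ contributes one common symbol. Contributions from disjoint sets add up.

The shift used here is the one behind the half-Singleton bound~\cite{AFC,CGHL}. The zero-sum condition is the relation recorded by Con's $\mathbf A$-matrices~\cite{Con}, where it is used to exclude collisions. We use it to produce them.

\begin{lemma}\label{lem:distance}
If $n\ge2(k+\Delta)+1$, then every nonzero codeword has fewer than $k+\Delta$ zeros.
\end{lemma}

\begin{proof}
Call a set of $k+\Delta$ coordinates good if no nonzero codeword vanishes on it, that is, if it contains an information set. Suppose that a nonzero $\mathbf h\in\cC$ has $k+\Delta$ zeros outside a good set. Choose $\mathbf c\in\cC$ that follows $\mathbf h$ on an information set inside the good set. Then $\mathbf c$ and $\mathbf c+\mathbf h$ have overlap at least $(k+\Delta)+(k-1)$, a contradiction.

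So every $(k+\Delta)$-set disjoint from a good set is good. Good sets exist, and the Kneser graph on the $(k+\Delta)$-subsets of $[n]$ is connected. Hence all these sets are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $\Delta=0$, so $\cC$ is MDS by Lemma~\ref{lem:distance}. Let $\cC_0$ be the two-dimensional subcode vanishing on the first $k-2$ coordinates. Each of the other $n-k+2$ coordinates defines a linear form on $\cC_0$.

Suppose that $\binom{n-k+2}{\lfloor k/2\rfloor}>q^2$. Then two different sets of $\lfloor k/2\rfloor$ such coordinates have the same sum of forms. Removing their intersection leaves disjoint nonempty sets $S_1,S_2$ with the same sum, and $a:=|S_1|+|S_2|\le k$. Some nonzero $\mathbf h\in\cC_0$ is annihilated by this sum, so both sets are zero-sum for $\mathbf h$.

The codewords that follow $\mathbf h$ on $S_1$ and on $S_2$ form an affine space of dimension $k-a+2$. At least $k$ coordinates lie outside $[k-2]\cup S_1\cup S_2$, and restriction to them is injective. We can therefore prescribe arbitrary values on some $k-a+2$ of them, and we make $\mathbf c$ follow $\mathbf h$ there too. The overlap of $\mathbf c$ and $\mathbf c+\mathbf h$ is at least
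\[
(k-2)+a+(k-a+1)=2k-1,
\]
a contradiction. Hence $q^2\ge\binom{n-k+2}{\lfloor k/2\rfloor}\ge(n/k)^{\lfloor k/2\rfloor}\ge(n/k)^{k/3}$.
\end{proof}

\subsection{Two sampling lemmas}

For $\Delta=\epsilon n$ we need linearly many zero-sum sets. We will find them in a random codeword, one block of coordinates at a time. The block length is
\[
L=\lfloor n/\log^2n\rfloor .
\]

\begin{lemma}\label{lem:packing}
Fix $m\ge4$ and let $q\le n^{m-3}$. For $M\le L$ independent uniform elements of $\F_q$, the largest number of disjoint zero-sum $m$-sets of indices has expectation at least $M/m-o(L)$, uniformly in $M$.
\end{lemma}

\begin{proof}
We may assume $M\ge L/\log n$. Distinct $m$-sets have linearly independent indicator vectors. So the events that they are zero-sum are pairwise independent, each with probability $1/q$. In the hypergraph of zero-sum $m$-sets, each degree has mean
\[
D=\binom{M-1}{m-1}\Big/q\ge n^{2-o(1)}
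\]
and variance at most $D$. Each codegree has mean and variance $O(D/M)$.

Let $\gamma=n^{-1/4}$. By Chebyshev's inequality and a union bound, all degrees are $(1\pm\gamma)D$ and all codegrees are at most $\gamma D$, except with probability $O(M/(\gamma^2D))=o(1)$. Now apply Lemma~\ref{lem:pip}.
\end{proof}

The \emph{nullity} of a family of vectors is its size minus its rank.

\begin{lemma}\label{lem:flat}
Let $(\mathbf u_i)_{i\in T}$ be vectors, where $\Omega(n)\le|T|\le n$. Suppose that every subspace of dimension at most $n/\log n$ contains at most $M$ of them. Then there is a set $E\subseteq T$ with $|E|\le M$ and the following property. For a uniform $L$-subset $X\subseteq T$, the family $(\mathbf u_i)_{i\in X\setminus E}$ has expected nullity $O(L/\log n)$ modulo the span of $(\mathbf u_i)_{i\in E}$.
\end{lemma}

\begin{proof}
Choose $E$ to maximize $|E|-\operatorname{rank}(E)\log n$. The maximum is nonnegative, so $\operatorname{rank}(E)\le n/\log n$ and $|E|\le M$. By maximality, the span of $E$ and $j$ further vectors contains at most $j\log n$ of the vectors indexed outside $E$. Draw the elements of $X$ one at a time. Each draw increases the nullity with probability at most $L\log n/(|T|-L)=O(1/\log n)$.
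\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

We may assume $\delta<1/8$, which implies $3\epsilon<1-2R$. Note also that $\epsilon/R\le\delta^2$. Put
\[
\Delta=\epsilon n,\qquad\theta=2\delta,\qquad m=\lfloor(1-3\theta)R/\epsilon\rfloor\ge16,\qquad\sigma=\lfloor n/\log n\rfloor+1 .
\]
Since $m-3\ge(1-4\theta)R/\epsilon$, it suffices to derive a contradiction from $q\le n^{m-3}$.

Fix a set $Y$ of $k+3\Delta$ coordinates. Let $\cC_0$ be the subcode vanishing on some fixed $k-\sigma$ coordinates outside $Y$, so that $\dim\cC_0\ge\sigma$. By Lemma~\ref{lem:distance}, the punctured code $\cC|_Y$ has dimension $k$ and distance greater than $2\Delta$. Let $\mathbf w_i\in\F_q^{3\Delta}$, $i\in Y$, be the columns of a parity-check matrix of $\cC|_Y$. Any $2\Delta$ of them are linearly independent. Fix an information set $B\subseteq Y$. The columns indexed by $Y\setminus B$ form a basis of $\F_q^{3\Delta}$. Write $\mathbf w(S)=\sum_{i\in S}\mathbf w_i$.

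\begin{lemma}\label{lem:completion}
Let $\mathbf h\in\cC_0$ be nonzero. If $S_1,\dots,S_j\subseteq B$ are disjoint zero-sum sets and $\mathbf w(S_1),\dots,\mathbf w(S_j)$ are linearly independent, then $j<\Delta+\sigma$.
\end{lemma}

\begin{proof}
Extend these vectors to a basis by columns indexed by a set $F\subseteq Y\setminus B$ of size $3\Delta-j$. Let $S_0=Y\setminus(F\cup S_1\cup\dots\cup S_j)$. Take a vector in $\F_q^Y$ that follows $\mathbf h$ on each of $S_0,\dots,S_j$. By adding constants on $S_1,\dots,S_j$ and changing the entries in $F$, we can make its syndrome zero. It then extends to a codeword $\mathbf c$. The overlap of $\mathbf c$ and $\mathbf c+\mathbf h$ is at least
\[
(k-\sigma)+(|Y|-|F|-1)=2k-1+j-\sigma,
\]
and it must be less than $2k-1+\Delta$.
\end{proof}

Choose $\mathbf h\in\cC_0$ uniformly. Independently, choose disjoint random $L$-subsets $X_1,\dots,X_N$ of $B$, where $N=\lfloor(1-\theta)k/L\rfloor$. In each $X_a$ choose, by a fixed rule, a largest family $\mathcal S_a$ of disjoint zero-sum $m$-sets. If $\mathbf h=0$, which has probability $o(1)$, take all families to be empty. Let $K_a$ be the span of the vectors $\mathbf w(S)$ with $S\in\mathcal S_1\cup\dots\cup\mathcal S_a$. By Lemma~\ref{lem:completion}, we always have
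\begin{equation}\label{eq:Kbound}
\dim K_a<\Delta+\sigma .
\end{equation}

We first show that the families are large. View the coordinates in $B$ as linear forms on $\cC_0$. A space of forms of dimension at most $n/\log n$ annihilates a nonzero element of $\cC_0$. By Lemma~\ref{lem:distance}, it contains fewer than $\Delta+\sigma\le2\Delta$ of these coordinates. By Lemma~\ref{lem:flat}, the forms indexed by $X_a$ have expected rank at least $(1-2\Delta/k)L-o(L)$. Linearly independent forms take independent uniform values on $\mathbf h$. Lemma~\ref{lem:packing} therefore gives
\[
\E|\mathcal S_a|\ge\Bigl(1-\frac{2\Delta}k\Bigr)\frac Lm-o(L).
\]

Next we show that most of these sets increase the dimension. Condition on $\mathbf h,X_1,\dots,X_{a-1}$. Then $X_a$ is uniform in the unused part $T$ of $B$, and $|T|\ge\theta k$. Consider the vectors $\mathbf w_i$, $i\in T$, modulo $K_{a-1}$. By~\eqref{eq:Kbound}, a subspace of the quotient of dimension at most $n/\log n$ lifts to a space of dimension less than $2\Delta$. It thus contains fewer than $2\Delta$ of these vectors. Let $E$ be the set given by Lemma~\ref{lem:flat}, so that $|E|\le2\Delta$.

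At most $|X_a\cap E|/m$ members of $\mathcal S_a$ lie inside $E$. The remaining members have linearly independent indicator vectors on $X_a\setminus E$. When we map these vectors to the sums of the corresponding $\mathbf w_i$, modulo $K_{a-1}$ and the span of $E$, the rank drops by at most the nullity in Lemma~\ref{lem:flat}. Since $\E|X_a\cap E|\le2\Delta L/(\theta k)$, we obtain
\[
\E[\dim K_a-\dim K_{a-1}]\ge\Bigl(1-\frac{4\Delta}{\theta k}\Bigr)\frac Lm-o(L)\ge(1-\theta)\frac Lm-o(L).
\]
Summing over $a$ gives
\[
\E\dim K_N\ge\frac{(1-\theta)^2k}m-o(n)\ge\frac{(1-\theta)^2}{1-3\theta}\,\Delta-o(n).
\]
As $(1-\theta)^2>1-3\theta$ and $\sigma=o(n)$, this contradicts~\eqref{eq:Kbound}. Theorem~\ref{thm:linear} follows.\qed

\section{Alphabet Lower Bound for Random Reed--Solomon Codes}\label{sec:random}

We now prove Theorem~\ref{thm:random}. We may assume $\delta<1/72$, since otherwise the range of $q$ is empty. By Theorem~\ref{thm:linear}, we may then also assume $q\ge n^{10}$. Put
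\[
d=k-1,\qquad\theta=12\delta<\tfrac16,\qquad t=\lceil(1+4\theta)\epsilon n/2\rceil\le\epsilon n .
\]
Since $(1+4\theta)(1-6\theta)\le1-2\theta$, the upper bound on $q$ gives
\begin{equation}\label{eq:budget}
t\log q\le(1-2\theta+o(1))\,k\log n .
\end{equation}

For a polynomial $f$, let
\[
\Gamma_f=\{(x,y)\in\F_q^2:\ f(x)+f(y)=1\}.
\]
A pair of distinct evaluation points on $\Gamma_f$ contributes two common symbols to the codewords of $f$ and $1-f$. It therefore suffices to find a nonconstant $f$ of degree at most $d$ with $k+\epsilon n/2$ disjoint pairs of evaluation points on $\Gamma_f$.

We use the standard idea of planting a solution: we choose $f$ first and sample pairs from $\Gamma_f$. About $k$ such pairs look like uniform points. We will find most of $t$ further pairs among the remaining, independent evaluation points. This is possible if each further pair is hard to predict when the matching of the first pairs is hidden. A good prediction would reveal much of the hidden matching, and an entropy count shows that the data contain too little information about it.

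\subsection{A family of curves}

Let $\mathcal A$ be the affine space of polynomials over $\F_q$ of degree at most $d$ with $f(0)=1$. Put $q_0=(1-1/n)q$. Let $\mu_f$ be the law of either coordinate of a uniform point of $\Gamma_f$.

\begin{lemma}\label{lem:family}
There is a set $\mathcal F\subseteq\mathcal A$ of at least $q^d/(4d)$ polynomials of degree $d$ such that every $f\in\mathcal F$ satisfies
\[
|\Gamma_f|\ge q_0,\qquad\sum_x\mu_f(x)^2\le\frac7q,\qquad|\Gamma_f\cap\Gamma_{f'}|\le d^2\quad\text{for all }f'\in\mathcal A\setminus\{f\}.
\]
\end{lemma}

\begin{proof}
At least $q^d/(2d)$ elements $f\in\mathcal A$ are irreducible of degree $d$. For such $f$, the polynomial $F=f(x)+f(y)-1$ is irreducible over $\F_q$, because it has total degree $d$ and $F(0,y)=f(y)$. For $f'\in\mathcal A$, the polynomial $f'(x)+f'(y)-1$ has degree at most $d$ and constant term $1$. It is therefore divisible by $F$ only if $f'=f$. B\'ezout's theorem gives the third property.

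Now let $f$ be uniform in $\mathcal A$, and put $n_u=|f^{-1}(u)|$. Consider $|\Gamma_f|=\sum_un_un_{1-u}$ and $\sum_un_u^3$. Their first two moments involve at most six values of $f$ at a time. So they are the same as for a uniformly random function with $f(0)=1$. The means are $q+O(1)$ and at most $5q$, respectively. Resampling one value of a random function changes either sum by a quantity with bounded second moment, since fiber sizes have bounded moments. The Efron--Stein inequality~\cite{BLM} shows that both variances are $O(q)$.

By Chebyshev's inequality, all but an $O(n^2/q)=o(1/d)$ fraction of $\mathcal A$ satisfy $|\Gamma_f|\ge q_0$ and $\sum_un_u^3\le6q$. For these $f$, H\"older's inequality gives
\[
\sum_x\mu_f(x)^2=\frac{\sum_un_un_{1-u}^2}{|\Gamma_f|^2}\le\frac{6q}{q_0^2}\le\frac7q .
\]
Let $\mathcal F$ consist of those that are irreducible of degree $d$.
\end{proof}

For $f\in\mathcal F$, $S\subseteq\F_q$ and $S'\subseteq\F_q^2$, the Cauchy--Schwarz inequality gives
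\begin{equation}\label{eq:cs}
\mu_f(S)\le\sqrt{7|S|/q},\qquad(\mu_f\times\mu_f)(S')\le7\sqrt{|S'|}/q .
\end{equation}

\subsection{The planted experiment}

Put $b=\lfloor n/\log n\rfloor$, $J=\lfloor d/b\rfloor$ and $N=Jb$. Thus $N\le d$ and $N=k-o(n)$. The experiment has three steps.
\begin{enumerate}
\item Choose $f\in\mathcal F$ uniformly.
\item Sample $N+t+b$ independent uniform points of $\Gamma_f$. The first $N$ form a list $G$, divided into groups $G_1,\dots,G_J$ of size $b$. The others form $Z=(z_1,\dots,z_{t+b})$.
\item Choose independent uniform permutations $\pi_1,\dots,\pi_J$ of $[b]$. \emph{Scramble} $G_i$ by moving the second coordinate of its $u$-th pair to position $\pi_i(u)$, for every $u$. Call the result $U_i$, and let $U=(U_1,\dots,U_J)\in\F_q^{2N}$.
\end{enumerate}

\begin{lemma}\label{lem:base}
We have $H(U\mid\pi_1,\dots,\pi_J)=H(G)\ge2N\log q-O(\log n)$.
\end{lemma}

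\begin{proof}
The equality is clear. Let $\mathcal A_i\subseteq\mathcal A$ be the affine space of polynomials whose curves contain the first $i$ pairs. For $i\le N$, the space $\mathcal A_{i-1}$ has positive dimension, so it contains some $f'\ne f$. The $i$-th pair lies on $\Gamma_{f'}$ with probability at most $d^2/q_0$. Hence $\dim\mathcal A_N=d-N$ except with probability $O(n^3/q)$, and $H(f\mid G)\le(d-N)\log q+o(1)$. Consequently,
\[
H(G)=H(f)+H(G\mid f)-H(f\mid G)\ge N\log q+N\log q_0-\log(4d)-o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:info}
We have $I(\pi_1;U,Z)\le4t\log n/(\theta J)$.
\end{lemma}

\begin{proof}
Put $J_0=\lceil\theta J\rceil$. For $j\le t+b$, let $V_j=(U,\pi_1,\dots,\pi_{J_0},z_1,\dots,z_{j-1})$. We first show that
\begin{equation}\label{eq:fresh}
H(z_j\mid V_j)\ge2\log q-3\log n .
\end{equation}
Let $p(\cdot\mid V_j)$ be the conditional law of $f$, and let $\mathcal E$ be the event that $p(f\mid V_j)\le1/q$.

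Except with probability $O(n^4/q)$, the first coordinates of the pairs in $G$ have distinct values under $f$. This property depends only on $(f,U)$. When it holds, $(f,U)$ determines every $\pi_i$. Each value of $(f,V_j)$ with this property thus has probability at most
\[
|\mathcal F|^{-1}(b!)^{-J}q_0^{-(N+j-1)}.
\]
The variable $V_j$ takes at most $q^{2(N+j-1)}(b!)^{J_0}$ values. For each of them, at most $q$ polynomials have conditional probability greater than $1/q$. Hence
\[
1-\Pr[\mathcal E]\le O(n^4/q)+O(d)\,q^{t+b}(b!)^{-(J-J_0)}=O(n^{-6}).
\]
The last step uses~\eqref{eq:budget}, $b\log q=O(n)$, and $(J-J_0)\log b!=(1-\theta-o(1))k\log n$.

Fix a value $v$ of $V_j$, and put $\omega=\Pr[\mathcal E\mid V_j=v]$. Given $f$ and $V_j$, the pair $z_j$ is uniform on $\Gamma_f$. So the collision probability of $z_j$, given $V_j=v$ and $\mathcal E$, is
\[
\frac1{\omega^2}\sum_{f_1,f_2}p(f_1\mid v)\,p(f_2\mid v)\frac{|\Gamma_{f_1}\cap\Gamma_{f_2}|}{|\Gamma_{f_1}||\Gamma_{f_2}|}
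\le\frac1{\omega^2}\Bigl(\frac1{qq_0}+\frac{d^2}{q_0^2}\Bigr)\le\frac{n^2}{\omega^2q^2},
\]
where $f_1,f_2$ range over the polynomials of conditional probability at most $1/q$. Entropy is at least minus the logarithm of the collision probability, and $2\omega\log\omega\ge-1$. Therefore
\[
H(z_j\mid V_j)\ge\Pr[\mathcal E]\log(q^2/n^2)-1,
\]
which proves~\eqref{eq:fresh}.

Now $H(U,Z)\le2(N+t+b)\log q$. The chain rule, Lemma~\ref{lem:base} and~\eqref{eq:fresh} give
\[
I(\pi_1,\dots,\pi_{J_0};U,Z)\le3(t+b)\log n+O(\log n)\le4t\log n .
\]
The permutations are independent, so the left side is at least $\sum_{i\le J_0}I(\pi_i;U,Z)$. By symmetry, all terms of this sum are equal.
\end{proof}

For $j\le t$, let $\mathcal H_j=(U,z_1,\dots,z_{j-1})$, and define the set of predictable pairs by
\[
S_j(\mathcal H_j)=\{z\in\F_q^2:\ \Pr[z_j=z\mid\mathcal H_j]>\sqrt n/q^2\}.
\]
It has at most $q^2/\sqrt n$ elements.

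\begin{lemma}\label{lem:predict}
Uniformly for $j\le t$, we have $\Pr[z_j\in S_j(\mathcal H_j)]\le\frac43\delta+o(1)$.
\end{lemma}

\begin{proof}
Denote this probability by $\phi$, and assume $\phi>0$. Scramble the spare pairs $z_{t+1},\dots,z_{t+b}$ with a new independent permutation $\pi'$. Let $\mathcal H'$ be obtained from $\mathcal H_j$ by putting the result in place of $U_1$. Then $(f,\mathcal H')$ has the same law as $(f,\mathcal H_j)$. Moreover, $\mathcal H'$ is a function of $(U,Z,\pi')$, and given $f$ it is independent of $(G_1,\pi_1)$.

Let $x_u$ and $y_v$, for $u,v\in[b]$, be the first and second coordinates listed in $U_1$. Put
\[
L_u=\{v\in[b]:\ (x_u,y_v)\in S_j(\mathcal H')\}.
\]
Condition on $f$, $\mathcal H'$ and $\pi_1$. The pair $(x_u,y_v)$ is uniform on $\Gamma_f$ if $v=\pi_1(u)$, and has law $\mu_f\times\mu_f$ otherwise. Averaging and using~\eqref{eq:cs}, we get
\[
\Pr[\pi_1(u)\in L_u]=\phi,\qquad\E|L_u|\le1+7bn^{-1/4}\le8bn^{-1/4}.
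\]
Reveal whether $\pi_1(u)\in L_u$ and apply Jensen's inequality. This gives
\[
H(\pi_1(u)\mid U,Z,\pi')\le\log2+(1-\phi)\log b+\phi\log\frac{8bn^{-1/4}}\phi\le\log b-\frac\phi4\log n+O(1).
\]
Sum over $u$, and use $H(\pi_1)\ge b\log b-b$. Since $\pi'$ is independent of $(\pi_1,U,Z)$, we obtain
\[
I(\pi_1;U,Z)\ge b\Bigl(\frac\phi4\log n-O(1)\Bigr).
\]
Lemma~\ref{lem:info} now gives $\phi\le16t/(\theta N)+o(1)$. Finally, $t/k\le\epsilon/R\le\delta^2$ and $\theta=12\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

Write $z_j=(v_{2j-1},v_{2j})$, and apply Lemma~\ref{lem:slt} to $(U,v_1,\dots,v_{2t})$. Put $\tau=(1-2R)n/2$, so that $t/\tau\le\delta^2$. Call $j\le t$ \emph{low} if
\[
T_{2j-1}(v_{2j-1})\le\tau\quad\text{and}\quad T_{2j}(v_{2j})\le\tau .
\]
This event depends only on $U$, the $v_i$ and the $\xi_i$. We may therefore estimate its probability in the planted experiment, with independent variables $\xi_i$ adjoined.

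The function $T_{2j-1}$ is determined by $\mathcal H_j$ and the $\xi_i$. Its average over $\F_q$ is $\xi_1+\dots+\xi_{2j-1}$. So the set on which it exceeds $\tau/2$ has expected density at most $4t/\tau\le4\delta^2$. Given $f$, $\mathcal H_j$ and the $\xi_i$, each coordinate of $z_j$ has law $\mu_f$. By~\eqref{eq:cs} and Jensen's inequality, each coordinate lies in this set with probability at most $\sqrt{28}\,\delta$.

It remains to bound the last term $\xi_{2j}\rho_{2j}(v_{2j})$ of $T_{2j}(v_{2j})$. If $z_j\notin S_j(\mathcal H_j)$, then
\[
\rho_{2j-1}(v_{2j-1})\,\rho_{2j}(v_{2j})\le\sqrt n .
\]
The first factor is below $n^{-1/4}$ with probability at most $n^{-1/4}$. Outside these exceptional events, $\rho_{2j}(v_{2j})\le n^{3/4}$. Also, $\xi_{2j}n^{3/4}\le\tau/2$ with probability $1-o(1)$. By Lemma~\ref{lem:predict},
\begin{equation}\label{eq:low}
\Pr[j\text{ is not low}]\le\Bigl(2\sqrt{28}+\frac43\Bigr)\delta+o(1)\le\theta .
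\end{equation}

For $\mathbf a\in\F_q^n$, let $\nu(\mathbf a)$ be the maximum, over $f\in\mathcal F$, of the number of disjoint pairs of distinct indices $\{i,i'\}$ with $(a_i,a_{i'})\in\Gamma_f$. Changing one coordinate changes $\nu$ by at most one.

Let $\mathbf a'\in\F_q^n$ consist of $U$ followed by the first coordinates of the $n-2N$ lowest points of $\Pi$. These added entries are uniform, independent, and independent of $U$. By Lemma~\ref{lem:base},
\[
H(\mathbf a')\ge n\log q-O(\log n).
\]
The number of points of $\Pi$ of height at most $\tau$ is Poisson with mean $\tau$, and $n-2N\ge2\tau$. So with probability $1-o(1)$, all these points are used in $\mathbf a'$. In that case $\mathbf a'$ contains the $N$ pairs of $G$ and all pairs $z_j$ with $j$ low, in disjoint positions. All of them lie on one curve $\Gamma_f$. By~\eqref{eq:low},
\[
\E\nu(\mathbf a')\ge N+(1-\theta)t-o(n)\ge k+(1+2\theta)\frac{\epsilon n}2-o(n).
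\]

By the first part of Lemma~\ref{lem:conc}, the same bound holds for a uniform $\mathbf a\in\F_q^n$. By the second part, $\nu(\mathbf a)\ge k+\epsilon n/2$ except with probability $e^{-\Omega(n)}$. The entries of $\mathbf a$ are distinct with probability $1-o(1)$, so this remains true for the evaluation vector of a random RS code. For the corresponding $f\in\mathcal F$, the codewords of $f$ and $1-f$ are distinct in every characteristic, and their overlap is at least $2k+\epsilon n$. The code is therefore not $(2k-1+\epsilon n)$-separating.\qed

\section{Concluding Remarks}\label{sec:conclusion}

At a fixed rate $R<1/2$, the exponent of the alphabet size that random RS codes need is $(2+o(1))R/\epsilon$ as $\epsilon\to0$, in every characteristic. No linear code achieves an exponent below $(1-o(1))R/\epsilon$. The following questions are not settled here.

\begin{enumerate}
\item \emph{The best linear codes.} Theorems~\ref{thm:upper} and~\ref{thm:linear} differ by a factor of two in the exponent. The proof of Theorem~\ref{thm:random} uses the independence of the evaluation points, so it does not exclude specially designed codes in this range.

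\item \emph{Lower-order terms.} For random RS codes, our bounds place the exponent between $2R/\epsilon-O_R(\epsilon^{-1/2})$ and $2R/\epsilon+2$. A heuristic count of patterns suggests the value $2R/\epsilon+1$ for small $\epsilon$. Reaching it from above would require removing the factor $d^r$ in Proposition~\ref{prop:count}.

\item \emph{The exact bound at constant rate.} For $R\le1/3$, Theorems~\ref{thm:exact} and~\ref{thm:formal} place the optimal alphabet size between $2^{\Omega(n)}$ and $2^{O(n\log n)}$.
\end{enumerate}

\end{document}
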